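# The range of the cosine transform on Grassmannians: a sixth-order system and a local range theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alesker and Bernstein described the range of the cosine transform on a real Grassmannian by listing its $SO(n)$-types. We prove that this range is the solution space of an explicit sixth-order system, formed by the cubes of John's ultrahyperbolic operators. This settles a problem raised by Faifman and Hofstätter. The description also holds locally: every germ of a solution is the germ of a cosine transform. Consequently, the system implies every linear differential equation satisfied by the range, and order six is minimal. We also prove a sharp form of Faifman's uniqueness theorem along a Schubert hypersurface.

## 1. Introduction

Let $G_k$ be the Grassmannian of $k$-planes in $\mathbb R^n$, where $1\le k\le n-1$. Put $l=n-k$ and $\kappa=\min(k,l)$. For $E\in G_k$, the cosine transform and the $\alpha$-cosine transform are
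$$T_{k,d}h(E)=\int_{G_d}|\cos(E,E')|\,h(E')\,dE',\qquad T^\alpha h(E)=\int_{G_k}|\cos(E,E')|^\alpha h(E')\,dE' .$$
Thus $T^1=T_{k,k}$.

### 1.1. Previous results

Alesker and Bernstein [AB] proved that the range of $T_{k,d}$ consists of the $SO(n)$-types common to $G_k$ and $G_d$ whose highest weight satisfies $|m_2|\le2$. Alesker [A] and Gourevitch [Go] treated $T^\alpha$. Zhang [Z] and Ólafsson–Pasquale [OP] computed the spectra. Alesker, Gourevitch and Sahi [AGS] related $T^\alpha$ to $T^{\alpha+2}$ by differential operators.

For $2\le k\le n-2$ there are two further results on the range.

* Faifman and Hofstätter [FH] proved that $f\in C^\infty(G_k)$ is a cosine transform if and only if its restriction to the $k$-planes of every $(k+2)$-dimensional subspace is one.
* Faifman [F] proved that a cosine transform is zero if it vanishes near the complement of an open Schubert cell, or if it is smooth and vanishes exponentially there. He proved the same for $T^\alpha$ with $\alpha$ a positive integer.

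Ranges of Radon transforms are known to be cut out by differential equations [J, Gr, Ka]. For the cosine transform, the introduction of [FH] notes that an analytic description of the range "is still lacking", and suggests that it may be the solution space of a PDE.

### 1.2. The equations

A *frame* is a real $n\times k$ matrix $v$ of rank $k$. Put $w(v)=\det(v^Tv)^{1/2}$. For a function or distribution $f$ on an open subset of $G_k$, set
$$f^{[\alpha]}(v)=w(v)^\alpha f(\operatorname{span}v).$$
This identifies such $f$ with functions or distributions $F$ of *weight* $\alpha$, meaning that $F(vg)=|\det g|^\alpha F(v)$ for $g\in GL_k$.

Let $p,s\ge1$, and let $y$ be a variable $p\times p$ matrix. We say that $f$ **solves $(J_{p,s})$** if $F=f^{[s-p]}$ satisfies
$$\det(\partial_y)^sF(v+\xi ya)\big|_{y=0}=0\qquad\text{for all }\xi\in\mathbb R^{n\times p},\ a\in\mathbb R^{p\times k}.\tag{1}$$
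These are constant-coefficient equations in $v$ of order $ps$, and finitely many of them span the rest. The system is invariant under $v\mapsto g'vg$ for $g'\in GL_n$, $g\in GL_k$.

Let $M=\mathbb R^{l\times k}$, with the Frobenius norm. The *standard chart* is $x\mapsto E_x=\operatorname{span}\binom Ix$, $x\in M$. The *representative* of $f$ in this chart is
$$u(x)=F\tbinom Ix=\det(I+x^Tx)^{(s-p)/2}f(E_x).$$
Lemma 1 below shows that over the chart (1) is equivalent to
$$\det(\partial_y)^su(x+bya)\big|_{y=0}=0\qquad\text{for all }b\in\mathbb R^{l\times p},\ a\in\mathbb R^{p\times k}.\tag{2}$$
In particular the system is void if $p>\kappa$. The system $(J_{2,3})$ consists of the equation
$$\Big(\frac{\partial^2}{\partial x_{11}\partial x_{22}}-\frac{\partial^2}{\partial x_{12}\partial x_{21}}\Big)^3\Big[\sqrt{\det(I+x^Tx)}\;f(E_x)\Big]=0$$
and the equations obtained by transforming this operator by $GL_l\times GL_k$.

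### 1.3. New results

Write $H^\sigma$ for the $L^2$-Sobolev space of order $\sigma\in\mathbb R$.

**Theorem A (global range).**

(a) Let $1\le k,d\le n-1$ and $r=\min(d,n-d)$. Then
$$T_{k,d}\big(H^\sigma(G_d)\big)=\big\{f\in H^{\sigma+(n+2+|k-d|)/2}(G_k):\ f\text{ solves }(J_{2,3})\text{ and }(J_{r+1,1})\big\}.$$
The second system is void if $r\ge\kappa$, in particular if $d=k$.

(b) For every odd integer $\alpha\ge1$,
$$T^\alpha(H^\sigma)=\big\{f\in H^{\sigma+\alpha+n/2}:\ f\text{ solves }(J_{2,\alpha+2})\big\}.$$

Both statements also hold with $C^\infty$ on both sides, and with $\mathcal D'$ on both sides.

In Theorems B and C, assume that $2\le k\le n-2$, that $\alpha\ge1$ is odd, and that $s=\alpha+2$.

**Theorem B (local range).**

(a) Let $f$ be a smooth solution of $(J_{2,s})$ on a ball $|x-x_0|<200\rho$ in the chart. Then there is $h\in C^\infty(G_k)$ with $f=T^\alpha h$ on $|x-x_0|<\rho$. The same holds for distribution solutions, with $h\in\mathcal D'(G_k)$.

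(b) Let $D$ be a linear differential operator with smooth coefficients on an open subset of $M$. Suppose that $D$ annihilates the representatives of all elements of $T^\alpha(C^\infty)$. Then $D$ lies in the left ideal generated by the operators (2) with $p=2$. In particular, $D=0$ or $D$ has order at least $2s$. For the cosine transform, order six is therefore minimal.

Put $c(E)=|\cos(E,E_0)|$, so that $c(E_x)=\det(I+x^Tx)^{-1/2}$. The Schubert hypersurface $\Xi=\{c=0\}$ is the complement of the chart.

**Theorem C (uniqueness and existence along $\Xi$).**

(a) If $f\in T^\alpha(\mathcal D')$ is continuous and $f=o(c^{\alpha+1})$ as $c\to0$, then $f=0$.

(b) If $f\in T^\alpha(C^\infty)$ and its derivatives of order $\le\alpha+1$ vanish on $\Xi$, then $f=0$.

(c) Both statements are sharp, because $c^{\alpha+1}\in T^\alpha(C^\infty)$.

(d) If $n\ge5$, every smooth solution of $(J_{2,s})$ defined near $\Xi$ agrees near $\Xi$ with a unique element of $T^\alpha(C^\infty)$.

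For $\alpha=1$, part (b) replaces the exponential vanishing required in [F] by vanishing of the 2-jet.

There is also a consequence for valuations. The Klain function of a continuous, even, translation-invariant, $k$-homogeneous valuation is a uniform limit of cosine transforms [AB]. It therefore solves $(J_{2,3})$. By Theorems A and C and Klain's injectivity theorem [Kl], *such a valuation is zero if its Klain function is $o(c^2)$.*

**Sources of the methods.** On $\mathrm{Gr}_p(\mathbb R^{2p})$, the operator $\det(\partial)^s$ is a known intertwining operator; see [GS]. For $p=2$ it is a conformally invariant power of the ultrahyperbolic operator. Its classical spectrum, compared with [GHR], gives the smooth case of Theorem A(a) for $n=4$, $k=d=2$. Products of John operators also occur in tensor tomography [Sh].

The Sobolev exponents in Theorem A come from known spectral formulas; the new part is the system. The use of Phragmén–Lindelöf estimates on a characteristic variety in §6 follows ideas of Hörmander and of Meise–Taylor–Vogt [MTV]. The $L^2$ argument in §7 is that of Agmon–Hörmander [AH].

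We do not claim a local theorem for the combined system of Theorem A(a) when $r<\kappa$.

## 2. Quoted results

Let $\Delta_j$ be the leading principal $j\times j$ minor, with $\Delta_0=1$. For $\nu=(\nu_1,\dots,\nu_p)$ put $\Delta^\nu=\Delta_1^{\nu_1-\nu_2}\Delta_2^{\nu_2-\nu_3}\cdots\Delta_p^{\nu_p}$. For a partition $\mu$ with $\ell(\mu)$ nonzero parts put
$$(z)_\mu=\prod_j\prod_{m=0}^{\mu_j-1}\Big(z-\frac{j-1}2+m\Big).$$
Let $P_E$ denote the orthogonal projection onto $E$.

**(Q1) Harmonics** [St, Gr]. We have $L^2(G_k)=\bigoplus_{\ell(\mu)\le\kappa}\mathcal H_\mu$. The $\mathcal H_\mu$ are pairwise inequivalent irreducible $O(n)$-modules of highest weight $2\mu$. Let $Z$ be a complex matrix with $n$ rows and at least $\ell(\mu)$ columns, of full column rank, with $Z^TZ=0$. Then $\mathcal H_\mu$ is generated by
$$f_\mu(E)=\Delta^\mu(Z^TP_EZ).$$
The Laplace eigenvalue on $\mathcal H_\mu$ is comparable to $\mu_1^2$.

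**(Q2) Spectrum** [OP, Theorem 5.11]. For $\alpha>0$, $T^\alpha$ acts on $\mathcal H_\mu$ by the scalar
$$C_\alpha(-1)^{|\mu|}\frac{(-\alpha/2)_\mu}{((\alpha+n)/2)_\mu},\qquad C_\alpha>0 .$$
For $k<d$, $T_{k,d}$ is a nonzero multiple of $T_{k,k}R_{k,d}$ [AB, Lemma 1.7]. Here $R_{k,d}$ averages over the $d$-planes containing a given $k$-plane. Its adjoint $R_{d,k}$ averages over the $k$-planes contained in a given $d$-plane.

**(Q3) Wishart and Cayley–Gårding identities** [FK, Chapter VII]. Let $g$ be a standard Gaussian $m\times r$ matrix, let $\ell(\mu)\le\min(m,r)$, and let $Y\in\mathbb C^{m\times\ell(\mu)}$. Then
$$\mathbb E\,\Delta^\mu(Y^Tgg^TY)=2^{|\mu|}(r/2)_\mu\,\Delta^\mu(Y^TY).\tag{3}$$
For $S=I_p+\frac12(y+y^T)$ with $y$ near $0$, and for $\nu\in\mathbb R^p$,
$$\det(\partial_y)\Delta^\nu(S)=\prod_{j=1}^p\Big(\nu_j+\frac{p-j}2\Big)\,\Delta^{\nu-(1,\dots,1)}(S).\tag{4}$$

**(Q4) Cauchy decomposition** [GW, §5.6]. The polynomials on $l\times k$ matrices form a multiplicity-free $GL_l\times GL_k$-module. Its irreducible summands are generated by the polynomials $\Delta^\lambda$ with $\ell(\lambda)\le\min(k,l)$.

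**(Q5) Ehrenpreis–Malgrange–Palamodov theory** ([E], [Bj, Chapter 8], [H2, §§7.6–7.7]). Let $\Omega$ be an open convex set.

(i) Let $\mathbf A$ be a matrix of polynomials and $g$ a smooth vector-valued function on $\Omega$. The system $\mathbf A(\partial)W=g$ has a smooth solution on $\Omega$ if and only if $\mathbf r(\partial)g=0$ for every polynomial row $\mathbf r$ with $\mathbf r\mathbf A=0$.

(ii) Let $\mathcal I$ be a homogeneous prime ideal with complex zero set $V$. Every $u\in C^\infty(\Omega)$ annihilated by $\mathcal I(\partial)$ has the form $u(x)=\int_Ve^{i\langle x,\zeta\rangle}d\nu(\zeta)$, where the measure $\nu$ satisfies
$$\int_V(1+|\zeta|)^N\sup_{x\in K}|e^{i\langle x,\zeta\rangle}|\,d|\nu|(\zeta)<\infty$$
for all $N$ and all compact $K\subset\Omega$. This is the fundamental principle. No polynomial multipliers occur because $\mathcal I$ is prime.

## 3. Basic properties of the equations

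**Lemma 1.** Over an open subset of the chart, (1) and (2) are equivalent.

*Proof.* Equation (2) is the case $v=\binom Ix$, $\xi=\binom0b$ of (1).

For the converse, we may mollify $u$ and so assume it is smooth. By invariance it suffices to check (1) at $v=\binom I0$. Write $\xi=\binom{\xi_1}{\xi_2}$ and $A=a\xi_1$. Since $F$ has weight $s-p$,
$$F(v+\xi ya)=\det(I+Ay)^{s-p}\,g\big(y(I+Ay)^{-1}\big),\qquad g(y):=u(\xi_2ya).$$
It therefore suffices to prove the following matrix form of Bol's identity:
$$\det(\partial_y)^s\Big[\det(I+Ay)^{s-p}g\big(y(I+Ay)^{-1}\big)\Big]_{y=0}=\det(\partial)^sg(0).\tag{5}$$
Only a finite jet of $g$ is involved, so we may take $g$ to be a polynomial.

For $h$ holomorphic near $0$ and $\varepsilon$ small,
$$\det(\partial)^sh(0)=C\int_{\varepsilon U(p)}h(y)\det(y)^{-s-p}\,dy,$$
where $dy$ is the holomorphic volume form. Indeed, $\det(y)^{-p}dy$ restricts to a nonzero multiple of Haar measure. By (Q4) and equivariance under $U(p)\times U(p)$, both sides vanish on all summands other than $\mathbb C\det^s$. Neither side vanishes on that summand.

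The map $y\mapsto y(I+Ay)^{-1}$ has Jacobian $\det(I+Ay)^{-2p}$. It carries $\varepsilon U(p)$ to a homotopic cycle in $GL_p(\mathbb C)$. Making this substitution in the integral for $h=g$ gives (5). ∎

Write $\square=\det(\partial_y)$ for $2\times2$ matrices $y$, and let $\mathcal E$ be the Euler operator. Direct calculation gives
$$[\square,\det y]=\mathcal E+2,\qquad \square\mathcal E=(\mathcal E+2)\square.\tag{6}$$

**Lemma 2.** (a) For a Schwartz function $\Psi$ on $\mathbb R^{n\times r}$, the function
$$U_\Psi(v)=\int_{\mathbb R^{k\times r}}\Psi(vt)\,dt$$
is smooth, has weight $-r$, and satisfies (1) with $(p,s)=(r+1,1)$.

(b) Let $r=1$ and let $s$ be odd. Let $q$ be a homogeneous polynomial of degree $s-1$ in the Plücker coordinates (the $k\times k$ minors) of $v$. Then $qU_\Psi$ defines a smooth global solution of $(J_{2,s})$.

*Proof.* (a) Smoothness holds because $|vt|\ge C^{-1}|t|$ locally uniformly in $v$. The weight follows by a change of variables.

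The function $\Psi((v+\xi ya)t)$ depends on $y$ only through $y(at)$, and $at$ has rank at most $r<p$. After a substitution $y\mapsto yg$ with $g\in GL_p$, it is independent of one column of $y$. So $\det(\partial_y)$ annihilates it.

(b) Since $s-1$ is even, $qU_\Psi$ has weight $s-2$. A Plücker coordinate of $v+\xi ya$ is a linear combination of $1$, the entries of $y$, and $\det y$. For a linear function $\lambda(y)$, the commutator $[\square,\lambda]$ has constant coefficients. Together with (6), this gives
$$\square^{m+1}(\lambda g)=\lambda\,\square^{m+1}g+(m+1)[\square,\lambda]\,\square^mg,$$
$$\square^{m+1}(\det y\cdot g)=\det y\;\square^{m+1}g+(m+1)(\mathcal E+m+2)\,\square^mg.$$
Thus multiplication by a Plücker coordinate maps $\ker\square^m$ into $\ker\square^{m+1}$. Start from (a) and apply this $s-1$ times. ∎

## 4. Proof of Theorem A

**Proposition 3.** Let $r\ge1$ and let $s$ be odd. A distribution on $G_k$ solves $(J_{r+1,1})$ if and only if all its nonzero components have $\mu_{r+1}=0$. It solves $(J_{2,s})$ if and only if they all have $\mu_2\le(s-1)/2$.

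*Proof.* Each solution space is closed in $\mathcal D'$ and $O(n)$-invariant. By (Q1), it suffices to decide which $f_\mu$ are solutions. We may assume $p\le\kappa$, since otherwise both the system and the condition on $\mu$ are void. Let $Z$ have the columns $Z_j=e_j+ie_{k+j}$, $1\le j\le\kappa$.

*Sufficiency.* Let $\ell(\mu)\le r$, and take $\Psi(X)=\Delta^\mu(Z^TXX^TZ)e^{-|X|^2/2}$ on $\mathbb R^{n\times r}$. By (3), $U_\Psi$ is a fixed nonzero multiple of $f_\mu^{[-r]}$ on orthonormal frames. Both have weight $-r$, so this holds on all frames. By Lemma 2(a), $f_\mu$ solves $(J_{r+1,1})$.

Now let $\mu_2\le(s-1)/2$. Put $q_j(v)=w(v)^2\Delta_j(Z^TP_{\operatorname{span}v}Z)$ for $0\le j\le\kappa$. This is the bilinear square of the contraction of $v_1\wedge\dots\wedge v_k$ with $Z_1\wedge\dots\wedge Z_j$. Hence it is a quadratic form in the Plücker coordinates. We have
$$f_\mu^{[s-2]}=f_{(\mu_1-\mu_2)}^{[-1]}\cdot q_0^{(s-1)/2-\mu_2}\prod_{j\ge2}q_j^{\mu_j-\mu_{j+1}}.$$
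The first factor has the form $U_\Psi$ with $r=1$, and the rest has degree $s-1$. So Lemma 2(b) applies.

*Necessity.* The function $f_\mu^{[s-p]}$ extends holomorphically near $v_0=\binom I0$. The left side of (1) is polynomial in $\xi$, so (1) for real $\xi$ implies (1) for complex $\xi$.

Take $\xi=\frac12(Z_1,\dots,Z_p)$, $a=(I_p,0)$ and $v=v_0+\xi ya$. Since $Z^TZ=0$,
$$Z^Tv=(I_\kappa,0),\qquad v^Tv=\operatorname{diag}(S,I_{k-p}),\qquad S=I_p+\tfrac12(y+y^T).$$
Using $P_{\operatorname{span}v}=v(v^Tv)^{-1}v^T$, we obtain
$$f_\mu^{[s-p]}(v)=(\det S)^{(s-p)/2}\,\Delta^{(\mu_1,\dots,\mu_p)}(S^{-1}).$$
By Jacobi's formula for the minors of an inverse, this is $\Delta^\nu$ evaluated at $S$ with the order of its rows and columns reversed, where $\nu_j=\frac{s-p}2-\mu_{p+1-j}$. Applying (4) $s$ times gives
$$\det(\partial_y)^sf_\mu^{[s-p]}(v)\Big|_{y=0}=\prod_{m=0}^{s-1}\prod_{j=1}^p\Big(\frac{s-p+j-1}2-\mu_j-m\Big).$$

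If $s=1$ and $\mu_p>0$, every factor is negative. If $p=2$ and $s$ is odd, the factors with $j=1$ are not integers, and those with $j=2$ are negative when $\mu_2>(s-1)/2$. In both cases the product is nonzero, so $f_\mu$ is not a solution. ∎

*Proof of Theorem A(b).* The eigenvalue in (Q2) is nonzero exactly when $\mu_2\le(\alpha+1)/2$. By Proposition 3, these are the types that solve $(J_{2,\alpha+2})$.

For these types, $(\mu_2,\mu_3,\dots)$ ranges over a finite set. So Stirling's formula shows that the modulus of the eigenvalue is comparable to $(1+\mu_1)^{-\alpha-n/2}$. By (Q1), this two-sided bound proves the claim for $H^\sigma$, $C^\infty$ and $\mathcal D'$.

*Proof of Theorem A(a).* We need the singular values of the Radon transform. They are due to Grinberg [Gr]; we include a short derivation.

Let $k<d$ and $\ell(\mu)\le\min(k,n-d)$. These are the types common to $G_k$ and $G_d$. For $E\in G_d$ and any $n\times\ell(\mu)$ matrix $Z$, we claim that
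$$\int_{E'\in G_k,\ E'\subset E}\Delta^\mu(Z^TP_{E'}Z)\,dE'=\frac{(k/2)_\mu}{(d/2)_\mu}\,\Delta^\mu(Z^TP_EZ).\tag{7}$$
For generic real $Z$, write $P_EZ=QB$, where $Q$ has orthonormal columns and $B$ is upper triangular. We have $\Delta^\mu(B^TYB)=\Delta^\mu(B^TB)\Delta^\mu(Y)$. Together with $O(E)$-invariance, this gives (7) with some constant independent of $Z$. Averaging over Gaussian $Z$ and using (3) identifies the constant. Both sides are polynomial in $Z$, so (7) holds for complex $Z$.

If $Z^TZ=0$, then $Z^TP_{E^\perp}Z=-Z^TP_EZ$. So (7), applied to orthogonal complements, also computes $R_{k,d}f_\mu$. Hence $R_{k,d}R_{d,k}$ acts on $\mathcal H_\mu$ by
$$\frac{(k/2)_\mu\,((n-d)/2)_\mu}{(d/2)_\mu\,((n-k)/2)_\mu}>0 .$$
For $\mu_2\le1$ this is comparable to $(1+\mu_1)^{-(d-k)}$.

Now use (Q2), and take adjoints if $k>d$. For all $k$ and $d$, the range of $T_{k,d}$ contains exactly the $\mathcal H_\mu$ with $\mu_2\le1$ and $\mu_{r+1}=0$. The corresponding singular values are comparable to $(1+\mu_1)^{-(n+2+|k-d|)/2}$. Proposition 3 completes the proof. ∎

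## 5. Reduction to John's system

From now on $2\le k\le n-2$ and $p=2$. Put $\langle x,\zeta\rangle=\operatorname{tr}(x^T\zeta)$.

Let $\mathcal I_s$ be the ideal generated by the symbols $\det(b^T\zeta a^T)^s$ of the operators (2). By Cauchy–Binet, $\mathcal I_1$ is generated by the $2\times2$ minors $d_j(\zeta)$. It is the prime ideal of the variety
$$V=\{\zeta\in\mathbb C^{l\times k}:\operatorname{rank}\zeta\le1\}.$$
We call $d_j(\partial)u=0$ *John's system*.

Let $\mathcal N_s$ be the space of polynomial solutions of (2). Let $\mathcal P$ be the span of the products of $s-1$ minors of $x$, of any sizes, including the empty minor $1$. The space $\mathcal P$ is finite-dimensional, and it is invariant under translations and under $GL_l\times GL_k$. Each of its elements is the value at $\binom Ix$ of a homogeneous polynomial of degree $s-1$ in the Plücker coordinates.

**Lemma 4.** (a) If a polynomial $Q$ satisfies $Q(\partial)\mathcal N_s=0$, then $Q\in\mathcal I_s$.

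(b) $\mathcal N_s$ is contained in the span of $\mathcal P\cdot\mathcal N_1$.

*Proof.* (a) The pairing $(Q,h)\mapsto Q(\partial)h(0)$ is perfect in each degree. The space $\mathcal N_s$ is the annihilator of the homogeneous ideal $\mathcal I_s$. So $\mathcal I_s$ is the annihilator of $\mathcal N_s$.

(b) Both spaces are $GL_l\times GL_k$-invariant. By (Q4), it suffices to consider $\Delta^\lambda\in\mathcal N_s$.

Restrict to $x=\operatorname{diag}(y,I_{\kappa-2})$, padded with zeros. There $\Delta^\lambda=y_{11}^{\lambda_1-\lambda_2}(\det y)^{\lambda_2}$. By (6),
$$\square\big(y_{11}^j(\det y)^m\big)=m(j+m+1)\,y_{11}^j(\det y)^{m-1}.$$
Hence $\lambda_2\le s-1$. Finally, $\Delta^\lambda$ is the product of $x_{11}^{\lambda_1-\lambda_2}\in\mathcal N_1$ and $\lambda_2$ minors. ∎

**Proposition 5.** On an open convex set $\Omega\subset M$, every smooth solution $u$ of (2) is a finite sum $\sum_m q_mu_m$, where $q_m\in\mathcal P$ and the $u_m$ are smooth solutions of John's system on $\Omega$.

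*Proof.* Let $\mathsf D$ be the $l\times k$ array of partial derivatives, regarded as commuting nilpotent endomorphisms of $\mathcal P$. Thus $e^{\langle x,\mathsf D\rangle}q=q(x+\cdot)$. Let $\mathrm{ev}:\mathcal P\to\mathbb C$ be evaluation at $0$. For a smooth function $U:\Omega\to\mathcal P$,
$$d_j(\partial-\mathsf D)\big(e^{\langle x,\mathsf D\rangle}U\big)=e^{\langle x,\mathsf D\rangle}d_j(\partial)U.\tag{8}$$

Consider the following constant-coefficient system for $W:\Omega\to\mathcal P$:
$$\mathrm{ev}\,W=u,\qquad d_j(\partial-\mathsf D)W=0\quad\text{for all }j.\tag{9}$$
By (Q5)(i), it is solvable provided that $Q(\partial)u=0$ whenever
$$Q(\zeta)\,\mathrm{ev}+\sum_j\Lambda_j(\zeta)\,d_j(\zeta-\mathsf D)=0$$
for some $\mathcal P^*$-valued polynomials $\Lambda_j$.

Given such a relation, substitute $\zeta=\partial$ and apply it to $h(x)e^{\langle x,\mathsf D\rangle}q$, where $h\in\mathcal N_1$ and $q\in\mathcal P$. By (8), we get $Q(\partial)(qh)=0$. Lemma 4 now gives $Q\in\mathcal I_s$, so $Q(\partial)u=0$.

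Thus (9) has a smooth solution $W$. Write $e^{-\langle x,\mathsf D\rangle}W(x)=\sum_m u_m(x)q_m$ in a basis $(q_m)$ of $\mathcal P$. By (8), each $u_m$ solves John's system. Moreover $u(x)=\mathrm{ev}\,W(x)=\sum_m u_m(x)q_m(x)$. ∎

## 6. Proof of Theorem B

Let $B_R\subset M$ be the open ball of radius $R$ about $0$. Let $\mathcal S$ be the Schwartz space of $\mathbb R^k\times\mathbb R^l$, with norms
$$\|\Psi\|_N=\max_{|\beta|\le N}\ \sup_{t,\eta}\,(1+|t|+|\eta|)^N|\partial^\beta\Psi(t,\eta)|.$$
Define a continuous map $L:\mathcal S\to C(\overline B_1)$ by
$$L\Psi(x)=U_\Psi\tbinom Ix=\int_{\mathbb R^k}\Psi(t,xt)\,dt.$$
Its image $\mathcal F\cong\mathcal S/\ker L$ is a Fréchet space with the seminorms
$$|u|_N=\inf\{\|\Psi\|_N:L\Psi=u\}.$$
Point evaluations are continuous on $\mathcal F$. Put $e_\zeta(x)=e^{i\langle x,\zeta\rangle}$ for $|x|\le1$.

**Lemma 6.** The map $\zeta\mapsto e_\zeta$ is continuous from $V$ to $\mathcal F$, and for every $N$,
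$$|e_\zeta|_N\le C_N(1+|\zeta|)^Ne^{160|\operatorname{Im}\zeta|}.\tag{10}$$

*Proof.* Write $\zeta=ba^T$ with vectors $a\in\mathbb C^k$ and $b\in\mathbb C^l$. Then $\langle x,\zeta\rangle=b^Txa$ and $|\zeta|=|a||b|$.

Put $\langle t\rangle=(1+|t|^2)^{1/2}$ and $\theta(t,\eta)=\chi(\eta/\langle t\rangle)$. Here $\chi$ is smooth, equals $1$ on the unit ball, and is supported in the ball of radius $2$. All derivatives of $\theta$ are bounded, and $\theta(t,xt)=1$ for $|x|\le1$.

*Step 1: real $\zeta$.* Take $a$ and $b$ real with $|b|=1$. Fix a Schwartz function $\phi$ with $\int\phi(t)e^{i\omega\cdot t}dt=1$ for $|\omega|\le1$. Set
$$\Psi(t,\eta)=\phi(t-a)\,e^{ib\cdot\eta}\,\theta(t,\eta).$$
Since $|x^Tb|\le1$, we have $L\Psi=e_\zeta$. Therefore
$$|e_\zeta|_N\le C_N(1+|\zeta|)^N\qquad\text{for real }\zeta\in V.\tag{11}$$

*Step 2: a rough bound for complex $\zeta$.* Let $\gamma(t)=\pi^{-k/2}e^{-t\cdot t}$, and set
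$$\Psi_m(t,\eta)=(b\cdot\eta)^m\,\theta(t,\eta)\,\frac{(-a\cdot\partial_t)^m\gamma(t)}{m!}.$$
Integration by parts gives $L\Psi_m=(b^Txa)^m$.

Let $|a|=|b|=1$ and $m\ge1$. For $z\in\mathbb C^k$ we have $|\gamma(t+z)|\le e^{-|t|^2/2+|z|^2}$. Apply Cauchy's estimates on a circle of radius $\sqrt m$ in the direction $a$, and on a unit ball for the remaining derivatives. This gives
$$\frac{|\partial^\beta(a\cdot\partial)^m\gamma(t)|}{m!}\le C_\beta\,m^{-m/2}e^{2m}e^{-|t|^2/2}.$$
The derivatives of order $\le N$ of $(b\cdot\eta)^m\theta$ are supported in $|\eta|\le2\langle t\rangle$ and bounded by $C_Nm^N(2\langle t\rangle)^m$. Also $\langle t\rangle^me^{-|t|^2/4}\le2m^{m/2}$. Hence
$$\|\Psi_m\|_N\le C_Nm^N(2e^2)^m\le C_N'16^m.$$

The function $\Psi_m$ is a homogeneous polynomial of degree $m$ in each of $a$ and $b$. So $\sum_m i^m\Psi_m/m!$ is an entire $\mathcal S$-valued function of $(a,b)$. Applying $L$, we see that $(a,b)\mapsto e_{ba^T}$ is entire with values in $\mathcal F$, and that
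$$|e_\zeta|_N\le C_Ne^{16|\zeta|}\qquad\text{for }\zeta\in V.\tag{12}$$
The map $(a,b)\mapsto ba^T$ from $\{|a|=1\}\times\mathbb C^l$ onto $V$ is proper. This gives continuity in $\zeta$.

*Step 3: interpolation.* Assume $\operatorname{Im}\zeta\ne0$, and put $\delta=|\operatorname{Im}\zeta|/|\zeta|\in(0,1]$. Normalize $|a|=1$. Choose the phase of $a=a'+ia''$ so that $a'\perp a''$ and $|a'|\ge|a''|$. Write $b=b'+ib''$. Then
$$|\operatorname{Im}\zeta|^2=|b''|^2|a'|^2+|b'|^2|a''|^2.$$
It follows that $|a''|\le\delta$ and $|b''|\le\sqrt2\,\delta|\zeta|$. Define a curve in $V$ by
$$\zeta(z)=(b'+zb''/\delta)(a'+za''/\delta)^T,\qquad z\in\mathbb C.$$
It is real for real $z$. Moreover $\zeta(i\delta)=\zeta$, and $|\zeta(z)|\le5|\zeta|$ for $|z|\le1$.

By Step 2, $\log|e_{\zeta(z)}|_N$ is subharmonic. Consider it on the upper half of the unit disc, and put $m_N=\log\big(C_N(1+5|\zeta|)^N\big)$. By (11) it is at most $m_N$ on the diameter. By (12) it is at most $m_N+80|\zeta|$ on the semicircle. The harmonic measure of the semicircle at $i\delta$ is $\frac4\pi\arctan\delta\le2\delta$. Therefore
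$$\log|e_\zeta|_N\le m_N+160\,\delta|\zeta|,$$
which is (10). ∎

**Proposition 7.** If $u$ is a smooth solution of John's system on $B_{170}$, then $u=L\Psi$ on $\overline B_1$ for some $\Psi\in\mathcal S$.

*Proof.* Apply (Q5)(ii) to the prime ideal $\mathcal I_1$, with $K=\overline B_{160}$. By (10), $\int_V|e_\zeta|_N\,d|\nu|<\infty$ for every $N$. So $\int_Ve_\zeta\,d\nu$ converges in the Fréchet space $\mathcal F$. Its value at each point of $\overline B_1$ is that of $u$. ∎

*Proof of Theorem B(a).* Translations and dilations of $M$ are induced by $GL_n$, which preserves the space of global solutions of (1). So we may take $x_0=0$ and $\rho=1$. By Theorem A(b), it suffices to extend the given solution from $B_1$ to a global solution.

Let $u$ be a smooth solution of (2) on $B_{170}$. Propositions 5 and 7 give $u=\sum_m q_m\,L\Psi_m$ on $\overline B_1$, with $q_m\in\mathcal P$. Lift each $q_m$ to a homogeneous polynomial $\tilde q_m$ of degree $s-1$ in the Plücker coordinates. By Lemma 2(b), $\sum_m\tilde q_mU_{\Psi_m}$ is a smooth global solution. This proves the smooth case.

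For distributions, let $\mathcal B$ be the space of restrictions to $\overline B_1$ of representatives of continuous global solutions. With the quotient norm it is a Banach space. We have just shown that restriction maps the smooth solutions on $B_{170}$ into $\mathcal B$. By the closed graph theorem,
$$\|u\|_{\mathcal B}\le C\|u\|_{C^m(K)}$$
for some $m$ and some compact $K\subset B_{170}$. By mollification, every $C^m$ solution on $B_{180}$ therefore restricts to an element of $\mathcal B$.

Now let $u$ be a distribution solution on $B_{200}$. It has finite order on $B_{190}$. Let $\Lambda$ be the Euclidean Laplacian of $M$. Cutting off a fundamental solution of $\Lambda^N$ gives $\delta_0=\Lambda^N\varphi+\psi$, with $\varphi$ and $\psi$ supported in $B_1$. Here $\psi$ is smooth, and $\varphi$ has any prescribed finite smoothness once $N$ is large. For large $N$ we thus have
$$u=\Lambda^N(\varphi*u)+\psi*u\quad\text{on }B_{180},$$
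where both convolutions are $C^m$ solutions. Both extend from $B_1$ to global solutions.

The partial derivatives on $M$ are induced by elements of $\mathfrak{gl}_n$ acting on frames, and these preserve global distribution solutions. So $u$ also extends from $B_1$. ∎

*Proof of Theorem B(b).* Let $Q(\partial)$ be the operator $D$ with its coefficients frozen at a point $x_0$. By part (a), each $h\in\mathcal N_s$ agrees near $x_0$ with the representative of an element of $T^\alpha(C^\infty)$. Hence $Q(\partial)h(x_0)=0$.

Since $\mathcal N_s$ is translation invariant, $Q(\partial)\mathcal N_s=0$. So $Q\in\mathcal I_s$ by Lemma 4(a). This holds at every $x_0$. Thus $D$ is a combination, with smooth coefficients, of finitely many operators from $\mathcal I_s(\partial)$. Nonzero elements of $\mathcal I_s$ have degree at least $2s$. ∎

## 7. Proof of Theorem C

Identify the real $2\times2$ matrices isometrically with $\mathbb C^2$ in such a way that $\det y=\frac12(|z_1|^2-|z_2|^2)$. Let $\Gamma=\{\det y=0\}$. Then $|\det y|$ is comparable to $|y|\operatorname{dist}(y,\Gamma)$. In the variables $\varrho=|y|^2$ and $\tau=\det y$ we obtain
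$$\int_{|y|\le R}\frac{dy}{1+|y|^2+(\det y)^2}\le\pi^2\int_0^{R^2}\!\!\int_{\mathbb R}\frac{d\tau\,d\varrho}{1+\varrho+\tau^2}\le2\pi^3R.\tag{13}$$

A *slice* is an affine subspace of $M$ on which the upper left $2\times2$ block $y$ is free and all other entries are fixed. The slices cover $M$.

**(a)** We show that $f$ vanishes on any slice along which $f=o(c^{\alpha+1})$ as $|y|\to\infty$.

Let $g(y)$ be the restriction to the slice of the representative $u=c^{-\alpha}f$. Mollifying $u$ shows that $\square^sg=0$ in the sense of distributions. By Cauchy–Binet, $c^{-2}\ge1+|y|^2+(\det y)^2$ on the slice. Since $g=o(c)$, the function $g$ is bounded, and (13) gives
$$\int_{|y|\le R}|g|^2\,dy=o(R).$$
The Fourier transform $\hat g$ is supported in $\Gamma$.

Choose a Schwartz function $\phi$ with $\phi(0)=1$ and with $\hat\phi$ supported in the unit ball. Put $g_R(y)=g(y)\phi(y/R)$. Summing over dyadic shells gives $\|g_R\|_2^2=o(R)$. The support of $\widehat{g_R}$ lies within distance $1/R$ of $\Gamma$, and this neighbourhood meets any fixed compact set in volume $O(1/R)$. For a test function $\psi$, Cauchy–Schwarz and Plancherel give
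$$|\langle\widehat{g_R},\psi\rangle|\le o(R^{1/2})\,O(R^{-1/2})\longrightarrow0.$$
Since $g_R\to g$ as tempered distributions, $g=0$. So $f$ vanishes on the chart, and by continuity everywhere.

**(b)** The closure of a slice is a submanifold $Y\cong\mathrm{Gr}_2(\mathbb R^4)$. It consists of the planes lying between a fixed $(k-2)$-plane and a fixed $(k+2)$-plane. On $Y$, the function $c$ is locally comparable to the modulus of one Plücker coordinate of $\mathrm{Gr}_2(\mathbb R^4)$. In the six coordinate charts of $Y$, that Plücker coordinate is, up to sign, $1$, a matrix entry, or the determinant.

By hypothesis, the derivatives of $f|_Y$ of order $<s$ vanish where $c=0$. We claim that $f=O(c^s)$ on $Y$. In charts of the first two kinds this follows from Taylor's formula.

In the determinant chart, $\Gamma$ is a cone. Hence each homogeneous Taylor term of $f$ at $0$ vanishes to order $s$ on $\Gamma$. Such a term is divisible by $\det^s$, because $\Gamma$ is Zariski dense in the irreducible complex quadric. So it is zero or has degree at least $2s$. It follows that the derivatives of $f$ of order $s$ are $O(|y|^s)$. Taylor's formula at the nearest point of $\Gamma$ now gives, for bounded $y$,
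$$|f(y)|\le C|y|^s\operatorname{dist}(y,\Gamma)^s\le C'|\det y|^s.$$
By compactness of $Y$, the claim follows. Since $s=\alpha+2$, the proof of (a) applies.

**(c)** Let $\pi_0(v)$ be the top $k\times k$ minor of $v$. Then $c=|\pi_0|/w$, so
$$(c^{\alpha+1})^{[\alpha]}=\pi_0^{\,s-1}w^{-1}.$$
Moreover $w^{-1}=U_\Psi$ for a Gaussian $\Psi$ on $\mathbb R^n$. By Lemma 2(b) and Theorem A(b), $c^{\alpha+1}\in T^\alpha(C^\infty)$. Its derivatives of order $\le\alpha$ vanish on $\Xi$.

**(d)** Uniqueness follows from (a). For existence we use Ehrenpreis's argument for the Hartogs phenomenon.

Multiply the given solution by a cutoff equal to $1$ near $\Xi$. Let $u\in C^\infty(M)$ be the representative of the product. For each $Q\in\mathcal I_s$ of degree $2s$, the function $g_Q=Q(\partial)u$ has compact support.

Since $n\ge5$, there are two distinct $2\times2$ minors. Their $s$-th powers $Q_1,Q_2\in\mathcal I_s$ are coprime. The entire Fourier–Laplace transforms satisfy $Q_2\,\widehat{g_{Q_1}}=Q_1\,\widehat{g_{Q_2}}$. So $\widehat{g_{Q_1}}/Q_1$ is holomorphic outside an analytic set of codimension two, and hence is entire.

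By the division theorem [H1, Theorem 7.3.2], $g_{Q_1}=Q_1(\partial)\varphi$ for a compactly supported distribution $\varphi$. It is smooth, being the convolution of $g_{Q_1}$ with a fundamental solution of $Q_1(\partial)$.

For every $Q$ as above, $g_Q-Q(\partial)\varphi$ has compact support and is annihilated by $Q_1(\partial)$. Hence it is zero. Thus $u-\varphi$ solves (2) on $M$ and equals $u$ outside a compact set. It defines a smooth global solution that agrees with the given one near $\Xi$. By Theorem A(b), this solution lies in $T^\alpha(C^\infty)$. ∎
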